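\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\cum}{\operatorname{cum}}
\newcommand{\wk}[1]{\mathopen{:}#1\mathclose{:}}
\allowdisplaybreaks

\title{Cumulants and polyspectra of stationary functional time series under sharp dependence conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast the dependence in a Hilbert-valued stationary time series must decay for its cumulants of order $k$ to be absolutely summable. In terms of the physical dependence coefficients, the condition is $\sum_j j^{k/2-1}\delta_k(j)<\infty$. It halves the known exponent $k-2$, requires only $k$ moments and gives summability in trace norm. Every monotone rate that violates it admits a real-valued counterexample. A parallel criterion holds for $L^p$-$m$-approximable processes. We then prove that lag window estimators of polyspectral operators of every order are asymptotically Gaussian without any cumulant mixing condition, and we find the minimax rate of estimation.
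\end{abstract}

\noindent\textbf{\textit{AMS subject classification:}} Primary 60G10, 62M15; Secondary 60F05, 62R10.

\section{Introduction}

Let $\{X_t\colon t\in\Z\}$ be a centered, strictly stationary time series with values in a separable Hilbert space $H$. Its dynamics of order $k\ge2$ are described by the cumulant tensors $c_k(h)=\cum(X_{h_1},\dots,X_{h_{k-1}},X_0)$. Much of frequency domain theory starts from the cumulant mixing condition
\begin{equation}\label{eq:mix}
\sum_{h\in\Z^{k-1}}|c_k(h)|<\infty,
\end{equation}
under which the polyspectral operator
\begin{equation}\label{eq:poly}
\F_k(\lambda)=\frac1{(2\pi)^{k-1}}\sum_{h\in\Z^{k-1}}c_k(h)e^{-\im h\cdot\lambda},\qquad\lambda\in\R^{k-1},
\end{equation}
is a continuous function of $\lambda$. For $k=2$ this is the spectral density operator, and for $k=3,4$ it is the functional bispectrum and trispectrum. Conditions of the form \eqref{eq:mix} underlie both the classical theory \cite{BR67,Bri} and its functional counterpart \cite{PT13}. They are hard to verify for nonlinear models, whose cumulants can seldom be computed.

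A second line of work writes $X_t$ as a function of i.i.d.\ innovations. Dependence is then measured by the effect $\delta_p(j)$, in $L^p$, of resampling the innovation at lag $j$ \cite{Wu05}, or by the error $\psi_p(m)$ of an $m$-dependent approximation \cite{HK10}. These coefficients can often be bounded directly from the model equations. Geometric decay implies \eqref{eq:mix} \cite{WS04}. For slower decay, the available sufficient condition in terms of $\delta_k$ is
\begin{equation}\label{eq:old}
\sum_j j^{k-2}\delta_k(j)<\infty;
\end{equation}
see Xiao and Wu \cite{XW} for real-valued series and van Delft \cite[Section 5]{vD} for functional ones. The latter paper regards this bound as crude. It also shows, following the scalar theory of \cite{LW10}, that estimators of $\F_2$ are asymptotically Gaussian as soon as $\sum_j\delta_4(j)<\infty$. This leaves two questions. How much decay does \eqref{eq:mix} really require? And how much of higher order spectral analysis survives without it?

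We answer both. The main result is that the right condition is
\begin{equation}\label{eq:new}
\sum_j j^{k/2-1}\delta_k(j)<\infty .
\end{equation}
It implies \eqref{eq:mix} in the projective tensor norm, and hence in all trace norms, with only $k$ moments. Conversely, every monotone rate that fails \eqref{eq:new} bounds the coefficients of a real-valued process that has all moments and violates \eqref{eq:mix}. The corresponding sharp condition on the approximation errors is $\sum_m m^{(k-3)/2}\psi_k(m)<\infty$. In particular, $L^p$-$m$-approximability implies \eqref{eq:mix} for $k=3$, but not for $k=4$.

For the second question, we show that $\sum_j\delta_{2k}(j)<\infty$ suffices for $\F_k$ to exist as a square integrable function, and for its lag window estimator to be consistent and asymptotically Gaussian. This holds for every $k$, and in particular for processes that violate \eqref{eq:mix}. The classical central limit theorems for such estimators assume summable cumulants of all orders \cite{BR67}, or finitely many summability conditions together with strong mixing \cite{LR90}. Rates under decay assumptions on the cumulants are given in \cite{BP09}, and \cite{GML} treats frequency integrals of polyspectra, which are estimable at the parametric rate. Finally, if $\delta_{2k}(j)=O(j^{-\beta})$ with $\beta>k/2$, we prove that the minimax mean squared error for $\F_k(\lambda)$ from $T$ observations is of order $T^{-(2\beta-k)/(2\beta-1)}$. To our knowledge, the results for $k\ge3$ are new even for $H=\R$.

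The proofs use Wick (Appell) products, which are standard for linear processes \cite{AT87,GS86}. Lukkarinen, Marcozzi and Nota \cite{LMN} used them to bound mixed cumulants in $\ell^2$ when summability of the marginal cumulants is assumed. The expansion of a process into increments of its $m$-dependent approximations is used in \cite{LXW}. The projection and coupling method behind Proposition~\ref{prop:wick} is that of \cite{Wu05,LW10} for linear and quadratic forms; see \cite{RD} for cubic forms. The weight $j^{1/2}$ that we obtain for $k=3$ also appears in the sharp Berry--Esseen bounds of Jirak \cite{Jir}. His counterexamples, like ours, use a nonlinear perturbation that creates a large mixed cumulant.

Section~\ref{sec:frame} fixes notation. Section~\ref{sec:main} states and proves the summability criterion and its converse. Section~\ref{sec:est} treats the estimation of polyspectral operators, and Section~\ref{sec:rel} draws the consequences for dependence conditions in common use. The remaining proofs are in the Appendix.

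\section{Framework}\label{sec:frame}

Let $H\neq\{0\}$ be a real separable Hilbert space and $H^{\otimes k}$ its $k$-fold Hilbert tensor product, complexified when complex weights occur. We write $|\cdot|$ for the norm of any Hilbert space, so that on $H^{\otimes k}$ it is the Hilbert--Schmidt norm. For $h\in\Z^{k-1}$, $|h|$ is the maximum norm. For a random element $Y$ we put $\|Y\|_p=(\E|Y|^p)^{1/p}$, and we let $[k]=\{1,\dots,k\}$. Unless stated otherwise, constants $C$ depend only on $k$, on the exponents $p$ and $\alpha$, and on the lag window.

The projective norm of a tensor is
\[
|z|_\wedge=\inf\Big\{\sum_n\prod_{i=1}^k|x_{n,i}|\colon z=\sum_nx_{n,1}\otimes\dots\otimes x_{n,k}\Big\}.
\]
It is invariant under permutations of the factors, and its dual is the space of bounded $k$-linear forms \cite{Ryan}. It dominates $|z|$. It also dominates the trace norm of $z$ as an operator from $H^{\otimes a}$ to $H^{\otimes(k-a)}$, for every $0<a<k$.

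Let $I$ be a finite index set. For $y=(y_i)_{i\in I}$ and $J\subset I$ we write $y_J=\bigotimes_{i\in J}y_i$, with $y_\emptyset=1$. Tensor factors are always put back into their natural order. Consider functions $u$ that assign to each $J\subset I$ a tensor $u(J)\in\bigotimes_{i\in J}H$. They form a commutative algebra under
\[
(u*v)(J)=\sum_{K\subset J}u(K)\otimes v(J\setminus K),
\]
with unit $\mathbf 1(J)=1_{\{J=\emptyset\}}$. If $u(\emptyset)=0$, then $u$ is nilpotent. The inverse and the logarithm of $\mathbf 1+u$ are therefore finite power series and obey the usual rules. In particular,
\begin{equation}\label{eq:log}
\log(\mathbf 1+u)(J)=\sum_{\rho}(-1)^{|\rho|-1}(|\rho|-1)!\bigotimes_{b\in\rho}u(b),
\end{equation}
where $\rho$ runs through the partitions of $J\ne\emptyset$. The functions $e_y(J)=y_J$ satisfy $e_{y+z}=e_y*e_z$.

For a family $Y=(Y_i)_{i\in I}$ with $|I|$ moments, let $\mu=\E e_Y$ be its moment function. Its \emph{cumulant tensors} and \emph{Wick products} are
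\[
\cum(Y_i,i\in J)=(\log\mu)(J),\qquad \wk{Y_J}=(e_Y*\mu^{-1})(J).
\]
For centered variables, $\wk{Y_1}=Y_1$ and $\wk{Y_1\otimes Y_2}=Y_1\otimes Y_2-\E[Y_1\otimes Y_2]$. Cumulants are multilinear, and those of order $k$ are continuous for $L^k$ convergence. They vanish if the variables split into two nonempty independent groups. The following properties are well known for real variables and are verified in Appendix~\ref{app:wick}.

\begin{lemma}\label{lem:wick}
Let $I\ne\emptyset$ and assume that the moments involved exist.
\begin{enumerate}[(a)]
\item $\wk{Y_I}$ is centered and multilinear in $(Y_i)$. For $p\ge|I|$, the $L^{p/|I|}$ norm of $|\wk{Y_I}|_\wedge$ is at most $C\prod_i\|Y_i\|_p$.
\item If $(Y_i)_{i\in J}$ and $(Y_i)_{i\in I\setminus J}$ are independent, then $\wk{Y_I}=\wk{Y_J}\otimes\wk{Y_{I\setminus J}}$.
\item If $Y'$ has the same law as $Y$, then $\wk{Y_I}-\wk{Y'_I}=\sum_{\emptyset\ne J\subset I}(Y-Y')_J\otimes\wk{Y'_{I\setminus J}}$.
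\item For any further random element $V$, $\cum(V,Y_i,i\in I)=\E[V\otimes\wk{Y_I}]$.
\end{enumerate}
\end{lemma}

\section{Main result}\label{sec:main}

We call $X$ a \emph{causal shift} if
\[
X_t=g(\epsilon_t,\epsilon_{t-1},\dots)
\]
for a measurable function $g$ and i.i.d.\ innovations $\epsilon_t$ in some measurable space. Shifts that appear together are driven by the same innovations. All shifts are assumed centered; this does not affect cumulants of order $k\ge2$. A shift has \emph{range} $\ell$ if $X_t$ is a function of the innovations with indices in $\{t-\ell+1,\dots,t\}$. We call this set the \emph{window} of $X_t$.

Let $\{\epsilon_t'\}$ be an independent copy of the innovations, and let $X_{t,\{j\}}$ be $X_t$ with $\epsilon_j$ replaced by $\epsilon_j'$. Put $X_t^{(m)}=\E[X_t\mid\epsilon_t,\dots,\epsilon_{t-m+1}]$, with $X_t^{(0)}=0$. For $X_0\in L^p$, define
\[
\delta_p(j)=\|X_j-X_{j,\{0\}}\|_p,\qquad \Theta_p(X)=\sum_{j\ge0}\delta_p(j),\qquad\psi_p(m)=\|X_0-X_0^{(m)}\|_p .
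\]
Note that $\delta_p(j)=0$ for $j<0$. The coefficient $\nu_{\mathbb H,p}(X_j)$ of \cite{vD} lies between $\delta_p(j)/2$ and $\delta_p(j)$. Similarly, $L^p$-$m$-approximability \cite{HK10} is equivalent to $\sum_m\psi_p(m)<\infty$. By conditional Jensen's inequality and martingale convergence,
\begin{equation}\label{eq:basic}
\|X_0^{(j+1)}-X_0^{(j)}\|_p\le\delta_p(j),\qquad \psi_p(m')\le2\psi_p(m)\ \ (m'\ge m),\qquad\psi_p(m)\to0 .
\end{equation}
For a fixed order $k\ge2$ and $\alpha\ge0$, set
\[
D_\alpha=\sum_{j\ge0}(1+j)^{\alpha+k/2-1}\delta_k(j),\qquad A_\alpha=\sum_{m\ge0}(1+m)^{\alpha+(k-3)/2}\psi_k(m).
\]

\begin{thm}[summability of cumulants]\label{thm:main}
Let $k\ge2$, $\alpha\ge0$, and let $X$ be a causal shift with $\|X_0\|_k<\infty$. Then
\begin{equation}\label{eq:main}
\sum_{h\in\Z^{k-1}}(1+|h|)^\alpha|c_k(h)|_\wedge\le C\min\big\{D_\alpha D_0^{k-1},\,A_\alpha A_0^{k-1}\big\}.
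\end{equation}
Moreover, if $D_0<\infty$, then for every $n\ge1$,
\begin{equation}\label{eq:tail}
\sum_{|h|\ge n}|c_k(h)|_\wedge\le CD_0^{k-1}\sum_{j\colon 1+j>n/k}(1+j)^{k/2-1}\delta_k(j).
\end{equation}
\end{thm}

The constants do not depend on the dimension of $H$, and the coefficients need not be monotone. The next theorem shows that neither condition can be relaxed, even for real-valued processes with all moments.

\begin{thm}[sharpness]\label{thm:sharp}
Let $k\ge2$, $\alpha\ge0$, and let $(\theta_j)_{j\ge0}$ be nonnegative and nonincreasing. In each of the following cases there is a real-valued causal shift with all moments such that $c_k(h)\ge0$ for all $h$ and $\sum_h(1+|h|)^\alpha c_k(h)=\infty$.
\begin{enumerate}[(i)]
\item If $\sum_j(1+j)^{\alpha+k/2-1}\theta_j=\infty$, it can be chosen with $\sup_j\delta_p(j)/\theta_j<\infty$ for every $p$.
\item If $\sum_m(1+m)^{\alpha+(k-3)/2}\theta_m=\infty$, it can be chosen with $\sup_m\psi_p(m)/\theta_m<\infty$ for every $p$.
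\end{enumerate}
\end{thm}

Thus, for nonincreasing $\theta$, the bound $\delta_k(j)=O(\theta_j)$ forces \eqref{eq:mix} \emph{if and only if} $\sum_jj^{k/2-1}\theta_j<\infty$. For $\theta_j=(1+j)^{-\beta}$ the threshold is $\beta>k/2$, whereas \eqref{eq:old} requires $\beta>k-1$. Since the cumulants in Theorem~\ref{thm:sharp} are nonnegative, for $\alpha=0$ the Fej\'er means of \eqref{eq:poly} diverge at the origin. These processes therefore have no bounded polyspectrum of order $k$.

Condition \eqref{eq:old} results from bounding the cumulants one at a time. But a single random element cannot be strongly correlated with many nearly orthogonal products at once. The following lemma exploits this: summing over $N$ values of a time index costs a factor of order $\sqrt N$ only.

\begin{lemma}\label{lem:key}
Let $r=k-1\ge1$. Let $V$ be any $H$-valued random element in $L^k$, and let $Z^1,\dots,Z^r$ be causal shifts in $L^k$ with range $\ell\le N$. Let $J\subset[r]$, and fix integers $t_i\in[-N,N]$ for $i\in J$. Then
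\[
\sum_{|t_i|\le N,\ i\in[r]\setminus J}\big|\cum(V,Z^1_{t_1},\dots,Z^r_{t_r})\big|_\wedge\le C(N\ell)^{(r-|J|)/2}\,\|V\|_k\prod_{i=1}^r\|Z_0^i\|_k .
\]
\end{lemma}

\begin{proof}
We first reduce to independent variables. Put $L=k\ell$ and fix the residues $u_i$ of $t_i$ modulo $L$. There are at most $L^{r-|J|}$ ways to do so. The $r$ windows $\{u_i-\ell+1,\dots,u_i\}$ cover at most $r\ell<L$ residues, so some residue $u$ is not covered. Removing the integers congruent to $u$ cuts $\Z$ into blocks, which we index by $s$. Block $s$ contains exactly one integer $\tau_i(s)\equiv u_i$, and it contains the whole window of $\xi^i_s:=Z^i_{\tau_i(s)}$. The vectors $\xi_s=(\xi_s^1,\dots,\xi_s^r)$ are thus independent. The number $n$ of blocks that meet $[-N,N]$ is at most $CN/\ell$. It suffices to show that
\begin{equation}\label{eq:indep}
\sum_{s_i,\ i\notin J}\big|\cum(V,\xi^1_{s_1},\dots,\xi^r_{s_r})\big|_\wedge\le Cn^{(r-|J|)/2}\|V\|_k\prod_{i=1}^r\|Z_0^i\|_k,
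\end{equation}
where the free indices run through these $n$ blocks and $(s_i)_{i\in J}$ is fixed.

For a tuple $s$, let $I$ be the set of $i\notin J$ such that $s_i$ differs from all other entries, and let $U=[r]\setminus I$. We fix $I$, which can be done in at most $2^r$ ways. A value that occurs among $(s_i)_{i\in U\setminus J}$ but not among $(s_i)_{i\in J}$ must occur at least twice. Hence there are at most $Cn^{|U\setminus J|/2}$ possibilities for $(s_i)_{i\in U}$. Fix one, and put
\[
\A=\sigma(\xi_{s_i}\colon i\in U),\qquad R=\wk{\textstyle\bigotimes_{i\in U}\xi^i_{s_i}} .
\]
The remaining sum runs over tuples $\mathbf s=(s_i)_{i\in I}$ whose entries are distinct and do not occur in $(s_i)_{i\in U}$. By Lemma~\ref{lem:wick}(b) and (d), the cumulant equals
\[
\E\Big[V\otimes R\otimes\bigotimes_{i\in I}\xi_{s_i}^i\Big].
\]
Choose a $k$-linear form of norm at most one that attains the projective norm of this tensor. By the Riesz representation theorem, it can be written as $x\otimes z\mapsto\langle x,\Phi_{\mathbf s}(z)\rangle$, where $\Phi_{\mathbf s}$ is linear, $H$-valued and satisfies $|\Phi_{\mathbf s}(z)|\le|z|_\wedge$. The remaining sum is therefore $\E\langle V,G\rangle$, with
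\[
G=\sum_{\mathbf s}G_{\mathbf s},\qquad G_{\mathbf s}=\Phi_{\mathbf s}\Big(R\otimes\bigotimes_{i\in I}\xi^i_{s_i}\Big).
\]
Suppose that $\mathbf s$ and $\mathbf s'$ do not have the same set of entries. Then $G_{\mathbf s}$ is linear in a centered variable $\xi_{s_i}^i$ that is independent of $\A$ and of all other variables in $G_{\mathbf s}$ and $G_{\mathbf s'}$. Hence $\E[\langle G_{\mathbf s},G_{\mathbf s'}\rangle\mid\A]=0$. Each set of entries corresponds to at most $|I|!$ tuples, so
\[
\E[|G|^2\mid\A]\le|I|!\,n^{|I|}\,|R|_\wedge^2\prod_{i\in I}\|Z_0^i\|_2^2 .
\]
We now apply the Cauchy--Schwarz inequality conditionally on $\A$, and then H\"older's inequality with exponents $k$ and $k/(k-1)$. Since $k\ge2$, we have $\|\E[|V|^2\mid\A]^{1/2}\|_k\le\|V\|_k$. Since $|U|\le k-1$, Lemma~\ref{lem:wick}(a) bounds the $L^{k/(k-1)}$ norm of $|R|_\wedge$ by $C\prod_{i\in U}\|Z_0^i\|_k$. It follows that
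\[
\E\langle V,G\rangle\le Cn^{|I|/2}\|V\|_k\prod_{i=1}^r\|Z_0^i\|_k .
\]
As $|I|+|U\setminus J|=r-|J|$, this proves \eqref{eq:indep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For causal shifts $Y^1,\dots,Y^k$, put
\[
S(Y^1,\dots,Y^k)=\sum_{t\in\Z^k\colon t_k=0}\big|\cum(Y^1_{t_1},\dots,Y^k_{t_k})\big|_\wedge .
\]
By stationarity, any of the $k$ indices may be the one set to zero, so $S$ is symmetric in its arguments. Suppose that the shifts have ranges $\ell_1\ge\ell_2\ge\dots\ge\ell_k$. A gap of at least $\ell_1$ between consecutive ordered times splits the variables into independent groups. All nonzero terms therefore satisfy
\begin{equation}\label{eq:diam}
\max_it_i-\min_it_i<k\ell_1 .
\end{equation}
Lemma~\ref{lem:key} with $V=Y_0^1$, $J=\emptyset$, $N=k\ell_1$ and $\ell=\ell_2$ gives
\begin{equation}\label{eq:twoscale}
S(Y^1,\dots,Y^k)\le C(\ell_1\ell_2)^{(k-1)/2}\prod_{i=1}^k\|Y^i_0\|_k .
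\end{equation}

\emph{The bound in terms of $\psi_k$.} Let $W^0=X^{(1)}$ and $W^n=X^{(2^n)}-X^{(2^{n-1})}$ for $n\ge1$. Then $W^n$ has range $2^n$ and $X_t=\sum_nW_t^n$ in $L^k$. Also $\|W_0^0\|_k\le\psi_k(0)$ and $\|W_0^n\|_k\le\psi_k(2^{n-1})$. Using the second inequality in \eqref{eq:basic} on dyadic intervals, we obtain
\[
\sum_{n\ge0}2^{n(\alpha+(k-1)/2)}\|W^n_0\|_k\le CA_\alpha .
\]
Expand $c_k(h)$ by multilinearity. By \eqref{eq:diam} and \eqref{eq:twoscale}, the left-hand side of \eqref{eq:main} is at most
\[
C\sum_{n_1,\dots,n_k}2^{\alpha\max_in_i}\prod_{i=1}^k2^{n_i(k-1)/2}\|W_0^{n_i}\|_k\le CA_\alpha A_0^{k-1}.
\]

\emph{The bound in terms of $\delta_k$.} Here we use the finer expansion $X_t=\sum_{j\ge0}V_t^j$, with $V^j=X^{(j+1)}-X^{(j)}$. The shift $V^j$ has range $j+1$, and $\|V_0^j\|_k\le\delta_k(j)$ by \eqref{eq:basic}. We claim that
\begin{equation}\label{eq:fine}
S(V^{j_1},\dots,V^{j_k})\le C\prod_{i=1}^k(1+j_i)^{k/2-1}\delta_k(j_i).
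\end{equation}
Together with \eqref{eq:diam}, summation over $j_1,\dots,j_k$ then yields the first bound in \eqref{eq:main}, as well as \eqref{eq:tail}.

To prove the claim, assume $j_1\ge\dots\ge j_k$ and set $t_1=0$, $m=j_1+1$ and $\ell=j_2+1$. Call $t-j$ the \emph{origin} of $V_t^j$. It is the left end of the window, and integrating out $\epsilon_{t-j}$ turns $V_t^j$ into zero. If the origin of one variable lies in no other window, then every moment containing that variable vanishes, and so does the cumulant. We apply this observation to the smallest origin and to the origin of the first variable. For each nonzero term there are then indices $a\ne b$ and $c\ne1$ with
\[
t_a-j_a=t_b-j_b,\qquad -j_1\le t_c<-j_1+\ell .
\]
Fix $(a,b,c)$. We apply Lemma~\ref{lem:key} with $V=V_0^{j_1}$ and $N=km$, holding some of the times fixed. In each of the three cases below we record the factor that multiplies $C\prod_i\delta_k(j_i)$.
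\begin{enumerate}[1.]
\item If $1\in\{a,b\}$, say $a=1$, then $t_b$ is determined. Holding it fixed gives $(m\ell)^{(k-2)/2}$.
\item If $1\notin\{a,b\}$ and $c\in\{a,b\}$, there are at most $\ell$ choices of $(t_a,t_b)$. Holding both fixed gives $\ell\,(m\ell)^{(k-3)/2}$.
\item If $1,a,b,c$ are distinct, there are at most $Cm\ell$ choices of $(t_a,t_b,t_c)$. Holding all three fixed gives $m\ell\,(m\ell)^{(k-4)/2}$.
\end{enumerate}
Since $\ell\le m$, each factor is at most $(m\ell)^{k/2-1}$. This proves \eqref{eq:fine}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let the innovations be standard Gaussian, let $I_n=\{2^n,\dots,2^{n+1}-1\}$ for $n\ge0$, and let $\mathrm{He}_q$ be the monic Hermite polynomial of degree $q$. For a summable sequence $b_n\ge0$, define
\[
X_t=\epsilon_t+\sum_{n\ge0}b_n\mathrm{He}_{k-1}(G_{n,t}),\qquad G_{n,t}=2^{-n/2}\sum_{j\in I_n}\epsilon_{t-j}.
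\]
The series converges in every $L^p$. Resampling $\epsilon_{t-j}$ with $j\in I_n$ affects only $G_{n,t}$, and changes it by $2^{-n/2}(\epsilon'_{t-j}-\epsilon_{t-j})$. Moreover, the terms with $2^{n+1}\le m$ have range $m$. Hence
\begin{equation}\label{eq:exdep}
\delta_p(j)\le Cb_n2^{-n/2}\quad(j\in I_n),\qquad\psi_p(m)\le C\sum_{n\colon2^{n+1}>m}b_n\quad(m\ge1).
\end{equation}

We use the diagram formula \cite{PeTa}. It states that a joint cumulant of variables $\mathrm{He}_{q_i}(G_i)$, with $G_i$ jointly Gaussian and standard, is a sum of products of correlations. The sum runs over the connected pairings of the $\sum_iq_i$ legs in which no pair belongs to a single $i$. In our case all correlations are nonnegative, so every term in the multilinear expansion of $c_k(h)$ is nonnegative. For $j_1,\dots,j_{k-1}\in I_n$ we keep one term:
\[
c_k(-j_1,\dots,-j_{k-1})\ge b_n\cum\big(\epsilon_{-j_1},\dots,\epsilon_{-j_{k-1}},\mathrm{He}_{k-1}(G_{n,0})\big)=(k-1)!\,b_n2^{-n(k-1)/2}.
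\]
There are $2^{n(k-1)}$ such lags. With $a=\alpha+(k-1)/2>0$, it follows that
\[
\sum_h(1+|h|)^\alpha c_k(h)\ge\sum_n2^{na}b_n .
\]
It remains to choose $b_n$ so that the last series diverges.

In case (i), take $b_n=\min(2^{n/2}\theta_{2^{n+1}},2^{-na})$. Then $\delta_p(j)=O(\theta_j)$ by \eqref{eq:exdep}. Cauchy's condensation test gives $\sum_n2^{n(\alpha+k/2)}\theta_{2^{n+1}}=\infty$, and the series still diverges when its terms are truncated at $1$. The truncated series is $\sum_n2^{na}b_n$.

In case (ii), put $x_n=\min(\theta_{2^{n+1}},2^{-na})$, which decreases to zero, and take $b_n=x_n-x_{n+1}$. Then $\psi_p(m)=O(\theta_m)$ by \eqref{eq:exdep}. As before, $\sum_n2^{na}x_n=\infty$. Finally, $\sum_n2^{na}x_n=\sum_lb_l\sum_{n\le l}2^{na}\le C\sum_l2^{la}b_l$.
\end{proof}

\section{Estimation of polyspectral operators}\label{sec:est}

By Theorem~\ref{thm:sharp}, arguments based on \eqref{eq:mix} are not available for $k\ge3$ when the dependence coefficients are merely summable. We replace them by an inequality which shows that Wick forms of any degree obey the same moment bound as Gaussian chaos.

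\begin{prop}\label{prop:wick}
Let $k\ge1$ and $p\ge2k$, and let $X^1,\dots,X^k$ be causal shifts in $L^p$ with $\Theta_p(X^i)<\infty$. Let $(a(t))_{t\in\Z^k}$ be a finitely supported family, either of complex numbers or of Hilbert--Schmidt operators from $H^{\otimes k}$ into a Hilbert space. Then
\[
\Big\|\sum_{t\in\Z^k}a(t)\,\wk{X^1_{t_1}\otimes\dots\otimes X^k_{t_k}}\Big\|_{p/k}\le C\Big(\sum_t|a(t)|^2\Big)^{1/2}\prod_{i=1}^k\Theta_p(X^i).
\]
\end{prop}

\begin{cor}\label{cor:l2}
If $k\ge2$ and $\Theta_{2k-2}(X)<\infty$, then $\sum_h|c_k(h)|^2\le C\,\Theta_{2k-2}(X)^{2k}$. In particular, the series \eqref{eq:poly} converges in $L^2([-\pi,\pi]^{k-1})$.
\end{cor}

We now observe $X_1,\dots,X_T$ and fix $k\ge2$. The lag window and the truncation point, which is the reciprocal of the bandwidth, are chosen as follows.

\begin{assumption}\label{as:w}
The function $w\colon\R^{k-1}\to\R$ is bounded, continuous almost everywhere and zero outside $[-1,1]^{k-1}$. It is continuous at the origin, with $w(0)=1$. The integers $M=M_T$ satisfy $M\to\infty$ and $M^{k-1}/T\to0$.
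\end{assumption}

For $|h|\le M$, let $\hat c_k(h)$ be the cumulant tensor of the empirical distribution of the vectors $(X_{t+h_1},\dots,X_{t+h_{k-1}},X_t)$, $M<t\le T-M$. It is unchanged if a constant is added to the data, so the mean need not be known. The estimator and its population version are
\[
\hat\F_k(\lambda)=\frac1{(2\pi)^{k-1}}\sum_hw\Big(\frac hM\Big)\hat c_k(h)e^{-\im h\cdot\lambda},\qquad
\F_{k,M}(\lambda)=\frac1{(2\pi)^{k-1}}\sum_hw\Big(\frac hM\Big)c_k(h)e^{-\im h\cdot\lambda}.
\]
The results of this section are proved in Appendices~\ref{app:wick} and~\ref{app:est}.

\begin{thm}[consistency]\label{thm:cons}
Suppose that $\Theta_{2k}(X)<\infty$ and that Assumption~\ref{as:w} holds.
\begin{enumerate}[(i)]
\item If $T\ge4M^{k-1}$, then $\sup_\lambda\E|\hat\F_k(\lambda)-\F_{k,M}(\lambda)|^2\le C\,\Theta_{2k}(X)^{2k}M^{k-1}/T$.
\item $\int_{[-\pi,\pi]^{k-1}}\E|\hat\F_k(\lambda)-\F_k(\lambda)|^2\,d\lambda\to0$.
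\item If also $D_0<\infty$ or $A_0<\infty$, then $\sup_\lambda\E|\hat\F_k(\lambda)-\F_k(\lambda)|^2\to0$.
\end{enumerate}
\end{thm}

To describe the limit law, extend $\lambda\in\R^{k-1}$ by $\lambda_k=-(\lambda_1+\dots+\lambda_{k-1})$. For a permutation $\sigma$ of $[k]$ and $x\in\R^{k-1}$, put $x_k=0$ and
\[
w_\sigma(x)=w\big(x_{\sigma^{-1}(1)}-x_{\sigma^{-1}(k)},\dots,x_{\sigma^{-1}(k-1)}-x_{\sigma^{-1}(k)}\big),\qquad\kappa_\sigma=\int w(x)w_\sigma(x)\,dx .
\]
For windows with the usual symmetries, $w_\sigma=w$ and $\kappa_\sigma=\int w^2$.

\begin{thm}[asymptotic normality]\label{thm:clt}
Suppose that $\Theta_{2k}(X)<\infty$ and that Assumption~\ref{as:w} holds. For any $\lambda^1,\dots,\lambda^d\in\R^{k-1}$,
\[
\sqrt{T/M^{k-1}}\,\big(\hat\F_k(\lambda^j)-\F_{k,M}(\lambda^j)\big)_{j\le d}\Rightarrow\big(\mathfrak F(\lambda^j)\big)_{j\le d}
\]
in $(H^{\otimes k})^d$. The limit is centered and jointly Gaussian, with $\mathfrak F(-\lambda)=\overline{\mathfrak F(\lambda)}$. For $u=u_1\otimes\dots\otimes u_k$ and $v=v_1\otimes\dots\otimes v_k$ with $u_i,v_i\in H$,
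\begin{equation}\label{eq:cov}
\E\Big[\langle\mathfrak F(\lambda),u\rangle\overline{\langle\mathfrak F(\lambda'),v\rangle}\Big]=\frac1{(2\pi)^{k-2}}\sum_\sigma\kappa_\sigma\prod_{i=1}^k1_{\{\lambda_i\equiv\lambda'_{\sigma(i)}\}}\big\langle\F_2(\lambda_i),u_i\otimes v_{\sigma(i)}\big\rangle,
\end{equation}
where $\equiv$ denotes equality modulo $2\pi$.
\end{thm}

The theorem covers all frequencies, including those on the submanifolds where a partial sum of the $\lambda_i$ vanishes. For $k=2$, its assumption on the process is that of \cite{vD}. The tail bound \eqref{eq:tail} controls the bias, and the rate that results is optimal. For $\beta>k/2$ and $D>0$, let $\mathcal P(\beta,D)$ be the class of causal shifts in $L^{2k}$ with $\delta_{2k}(j)\le D(1+j)^{-\beta}$ for all $j\ge0$.

\begin{thm}[minimax rate]\label{thm:minimax}
Let $\beta>k/2$. Let $w$ be as in Assumption~\ref{as:w}, with $|w(x)-1|=O(|x|^q)$ as $x\to0$ for some $q>\beta-k/2$.
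\begin{enumerate}[(i)]
\item With $M=\lceil T^{1/(2\beta-1)}\rceil$,
\[
\sup_{X\in\mathcal P(\beta,D)}\sup_\lambda\E|\hat\F_k(\lambda)-\F_k(\lambda)|^2=O\big(T^{-(2\beta-k)/(2\beta-1)}\big).
\]
\item For every $\lambda$, with the infimum taken over all estimators $\tilde\F$ based on $X_1,\dots,X_T$,
\[
\liminf_{T\to\infty}\;T^{(2\beta-k)/(2\beta-1)}\inf_{\tilde\F}\sup_{X\in\mathcal P(\beta,D)}\E|\tilde\F-\F_k(\lambda)|^2>0 .
\]
\item If $X\in\mathcal P(\beta,D)$, $M^{k-1}/T\to0$ and $M^{2\beta-1}/T\to\infty$, then Theorem~\ref{thm:clt} holds with $\F_k$ in place of $\F_{k,M}$.
\end{enumerate}
\end{thm}

The exponent of the rate tends to zero as $\beta\downarrow k/2$. At $\beta=k/2$, a bounded polyspectrum need no longer exist, by Theorem~\ref{thm:sharp}.

\section{Relation to existing dependence conditions}\label{sec:rel}

Theorems~\ref{thm:main} and~\ref{thm:sharp} settle which of the usual coupling conditions imply which cumulant conditions.

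\begin{cor}\label{cor:rel}
\begin{enumerate}[(i)]
\item Every $L^3$-$m$-approximable process satisfies $\sum_h|c_3(h)|_\wedge<\infty$.
\item For each $k\ge4$ there is a real-valued process that is $L^p$-$m$-approximable for every $p$ and violates \eqref{eq:mix}.
\item For each $k\ge3$ there is a real-valued process that has $\Theta_p(X)<\infty$ for every $p$ and violates \eqref{eq:mix}.
\item Let $\theta$ be nonnegative and nonincreasing. The bounds $\delta_p(j)=O(\theta_j)$ for all $p$ imply \eqref{eq:mix} for all $k$ if and only if $\theta_j=O(j^{-\beta})$ for every $\beta$.
\end{enumerate}
\end{cor}

\begin{proof}
For $k=3$ we have $A_0=\sum_m\psi_3(m)$, which gives (i). For (ii), use Theorem~\ref{thm:sharp}(ii) with $\theta_m=(1+m)^{-(k-1)/2}$. For (iii), use Theorem~\ref{thm:sharp}(i) with $\theta_j=(1+j)^{-k/2}$. For (iv), note that a nonincreasing sequence satisfies $\sum_jj^{k/2-1}\theta_j<\infty$ for all $k$ exactly when it decays faster than every power.
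\end{proof}

The case met most often in applications is $k=4$. Here either of the conditions
\[
\sum_jj\,\delta_4(j)<\infty,\qquad\sum_m\sqrt m\,\psi_4(m)<\infty
\]
makes the fourth order cumulant operators on $H\otimes H$ summable in trace norm. The weighted Hilbert--Schmidt conditions and the trace norm conditions of \cite{PT13} can thus all be checked through Theorem~\ref{thm:main}. For $k=8$, the order needed for the portmanteau test in \cite{XW}, the weight that ensures summability drops from $j^6$ to $j^3$.

The converse statements concern classes of processes defined by a rate. An individual process may need less. For example, a linear process with i.i.d.\ innovations in $L^k$ and norm-summable coefficients always satisfies \eqref{eq:mix}. The factor $j^{k/2-1}$ is thus the exact cost of allowing arbitrary nonlinearity.

\appendix

\section{Inequalities for Wick products}\label{app:wick}

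\begin{proof}[Proof of Lemma~\ref{lem:wick}]
(a) We have $\E e_Y*\mu^{-1}=\mathbf 1$, so Wick products are centered. The geometric series gives $\mu^{-1}(K)=\sum_\rho(-1)^{|\rho|}|\rho|!\bigotimes_{b\in\rho}\E Y_b$, summed over the partitions of $K$. Multilinearity follows, and so does the bound, by H\"older's inequality.

(b) Extend the functions attached to the two subfamilies by zero to all subsets of $I$. Then $e_Y$ is the $*$-product of its two parts. By independence, the same is true of $\mu$, and hence of $\mu^{-1}$.

(c) The two families have the same $\mu$, and $e_Y*\mu^{-1}=e_{Y-Y'}*(e_{Y'}*\mu^{-1})$.

(d) Give $V$ the index $0$. The moment function of the enlarged family is $\mu+\nu$, where $\mu$ is supported on sets that do not contain $0$, and $\nu$ on sets that do, with $\nu(\{0\}\cup J)=\E[V\otimes Y_J]$. Since $\nu*\nu=0$, we have $\log(\mu+\nu)=\log\mu+\nu*\mu^{-1}$. Evaluate this at $\{0\}\cup I$.
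\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:wick}]
We fix $p$ and use induction on the degree $k$; in degree zero the sum is a constant and there is nothing to prove. Let $Q$ be the sum in question and $q=p/k\ge2$. Put $\mathcal G_j=\sigma(\epsilon_i\colon i\le j)$ and $P_j=\E[\cdot\mid\mathcal G_j]-\E[\cdot\mid\mathcal G_{j-1}]$. Since $Q$ is centered, $Q=\sum_jP_jQ$ in $L^q$. Moreover $P_jQ=\E[Q-Q_{\{j\}}\mid\mathcal G_j]$, where $Q_{\{j\}}$ is computed with $\epsilon_j'$ in place of $\epsilon_j$. For Hilbert-valued martingale differences $d_j$ and $q\ge2$, Burkholder's inequality gives $\|\sum_jd_j\|_q^2\le(q-1)^2\sum_j\|d_j\|_q^2$; see \cite{Bur} and \cite[Lemma A.1]{vD}. Therefore
\begin{equation}\label{eq:burk}
\|Q\|_q^2\le C\sum_j\|Q-Q_{\{j\}}\|_q^2 .
\end{equation}
By Lemma~\ref{lem:wick}(c),
\[
Q-Q_{\{j\}}=\sum_{\emptyset\ne J\subset[k]}\ \sum_{(t_i)_{i\in J}}\ \sum_{(t_i)_{i\notin J}}a(t)\Big(\bigotimes_{i\in J}\big(X^i_{t_i}-X^i_{t_i,\{j\}}\big)\otimes\wk{\textstyle\bigotimes_{i\notin J}X^i_{t_i,\{j\}}}\Big).
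\]
Fix $J$ and $\mathbf t=(t_i)_{i\in J}$. The norm of the innermost sum is at most $\prod_{i\in J}|X^i_{t_i}-X^i_{t_i,\{j\}}|$ times the norm of a Wick form of degree $k-|J|$ whose weights have norms $|a(t)|$. This is clear for scalar weights. For operator weights with values in $K$, regard $a(t)$ as an operator from $H^{\otimes(k-|J|)}$ into the Hilbert space of Hilbert--Schmidt operators from $H^{\otimes|J|}$ to $K$. This does not change its Hilbert--Schmidt norm.

Write $\delta^i$ and $\Theta^i$ for the coefficients of order $p$ of $X^i$, and put
\[
b_J(\mathbf t)^2=\sum_{(t_i)_{i\notin J}}|a(t)|^2,\qquad\omega_j(\mathbf t)=\prod_{i\in J}\delta^i(t_i-j).
\]
H\"older's inequality and the induction hypothesis give
\[
\|Q-Q_{\{j\}}\|_q\le C\sum_{J\ne\emptyset}\ \prod_{i\notin J}\Theta^i\sum_{\mathbf t}\omega_j(\mathbf t)b_J(\mathbf t).
\]
Both $\sum_{\mathbf t}\omega_j(\mathbf t)$ and $\sum_j\omega_j(\mathbf t)$ are at most $\prod_{i\in J}\Theta^i$. By the Cauchy--Schwarz inequality,
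\[
\sum_j\Big(\sum_{\mathbf t}\omega_j(\mathbf t)b_J(\mathbf t)\Big)^2\le\prod_{i\in J}\Theta^i\sum_{\mathbf t}b_J(\mathbf t)^2\sum_j\omega_j(\mathbf t)\le\prod_{i\in J}(\Theta^i)^2\sum_t|a(t)|^2 .
\]
Inserting this into \eqref{eq:burk} completes the induction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:l2}]
Let $a(h)\colon H^{\otimes(k-1)}\to H$ be the Hilbert--Schmidt operator that corresponds to $c_k(h)$. For a finite set $B$ of lags, Lemma~\ref{lem:wick}(d) and Proposition~\ref{prop:wick} give
\begin{align*}
\sum_{h\in B}|c_k(h)|^2&=\E\Big\langle\sum_{h\in B}a(h)\,\wk{X_{h_1}\otimes\dots\otimes X_{h_{k-1}}},\,X_0\Big\rangle\\
&\le C\Big(\sum_{h\in B}|c_k(h)|^2\Big)^{1/2}\Theta_{2k-2}(X)^{k-1}\|X_0\|_2 .
\end{align*}
By \eqref{eq:basic}, $\|X_0\|_2\le\Theta_{2k-2}(X)$, and the claim follows.
\end{proof}

\section{Proofs of Section~\ref{sec:est}}\label{app:est}

Write $N=T-2M$ and $\Theta=\Theta_{2k}(X)$. For $t\in\Z^k$, let $h(t)=(t_1-t_k,\dots,t_{k-1}-t_k)$. Since the extended frequency vector sums to zero, $h(t)\cdot\lambda=\sum_{i\le k}t_i\lambda_i$.

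\begin{proof}[Proof of Theorem~\ref{thm:cons}]
Fix $h$ and put $h_k=0$. Let $\mu$ be the moment function of $(X_{h_i})_{i\in[k]}$, and let $\hat\mu$ be its empirical version. By the definition of Wick products, $\hat\mu*\mu^{-1}=\mathbf 1+\bar W$, where
\[
\bar W(b)=\frac1N\sum_{t=M+1}^{T-M}\wk{\textstyle\bigotimes_{i\in b}X_{t+h_i}},\qquad\emptyset\ne b\subset[k].
\]
Taking logarithms and using \eqref{eq:log}, we obtain the exact identity
\[
\hat c_k(h)-c_k(h)=\sum_\rho(-1)^{|\rho|-1}(|\rho|-1)!\bigotimes_{b\in\rho}\bar W(b).
\]
Proposition~\ref{prop:wick} gives $\|\bar W(b)\|_{2k/|b|}\le C\Theta^{|b|}N^{-1/2}$. By H\"older's inequality, each partition with at least two blocks contributes at most $C\Theta^k/N$ in $L^2$. Summing over $h$, we find for $T\ge4M^{k-1}$ that
\begin{equation}\label{eq:lin}
\big\|\hat\F_k(\lambda)-\F_{k,M}(\lambda)-\sqrt{M^{k-1}/T}\;U_T(\lambda)\big\|_2\le C\Theta^kM^{k-1}/T .
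\end{equation}
Here $U_T(\lambda)=\sum_{t\in\Z^k}a_\lambda(t)\,\wk{X_{t_1}\otimes\dots\otimes X_{t_k}}$, with
\[
a_\lambda(t)=\frac{\sqrt{T/M^{k-1}}}{(2\pi)^{k-1}N}\,1_{\{M<t_k\le T-M\}}\,w\Big(\frac{h(t)}M\Big)e^{-\im h(t)\cdot\lambda}.
\]
Since $\sum_t|a_\lambda(t)|^2\le C$, Proposition~\ref{prop:wick} gives $\|U_T(\lambda)\|_2\le C\Theta^k$. This proves (i).

By Parseval's identity, $\int|\F_{k,M}-\F_k|^2$ is a multiple of $\sum_h|w(h/M)-1|^2|c_k(h)|^2$. This tends to zero by Corollary~\ref{cor:l2} and dominated convergence, which gives (ii). Similarly, (iii) follows from Theorem~\ref{thm:main} and
\begin{equation}\label{eq:bias}
\sup_\lambda|\F_{k,M}(\lambda)-\F_k(\lambda)|\le\sum_h|w(h/M)-1|\,|c_k(h)| .
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
By \eqref{eq:lin}, it suffices to find the limit of $(U_T(\lambda^j))_{j\le d}$. Call a causal shift \emph{simple} if it has finite range and takes finitely many values. In Steps 1 and 2, $X$ is simple with range $m$, and constants may depend on $X$. The problem is then finite-dimensional.

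\emph{Step 1: covariances.} Delete from $U_T$ all $t$ with $|t_i-t_l|\le2m$ for some $i\ne l$. At most $CTM^{k-2}$ nonzero weights are deleted, and their squared moduli sum to $O(1/M)$. By Proposition~\ref{prop:wick}, the effect is $o(1)$ in $L^2$. For the remaining $t$, the Wick product is the ordinary tensor product, by Lemma~\ref{lem:wick}(b). If $t$ and $s$ both remain, then each $t_i$ is at distance less than $m$ from at most one $s_l$, and conversely. The variables thus split into independent pairs and centered singletons, so
\[
\E\prod_{i=1}^k\langle X_{t_i},u_i\rangle\langle X_{s_i},v_i\rangle=\sum_\sigma\prod_{i=1}^k\big\langle c_2(t_i-s_{\sigma(i)}),u_i\otimes v_{\sigma(i)}\big\rangle .
\]
Multiply by $a_\lambda(t)\overline{a_{\lambda'}(s)}$ and sum over $t$ and $s$. On the right-hand side, only $g_i=t_i-s_{\sigma(i)}$ with $|g_i|<m$ contribute. Restoring the deleted $t$ and $s$ on that side therefore changes the sum by $O(1/M)$.

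Fix $\sigma$ and $g$, and put $\nu_i=\lambda_i-\lambda'_{\sigma(i)}$ and $e_i=g_k-g_i$ for $i<k$. For each $h=h(t)$ with $|h|\le M$, both $t_k$ and $s_k$ lie in $(M,T-M]$ for $N+O(M)$ values of $t_k$. Consequently,
\[
\sum_ta_\lambda(t)\overline{a_{\lambda'}(s)}=\frac{e^{-\im\sum_ig_i\lambda'_{\sigma(i)}}}{(2\pi)^{2k-2}M^{k-1}}\sum_h\phi_M(h)e^{-\im h\cdot\nu}+o(1),\qquad\phi_M(h)=w\Big(\frac hM\Big)w_\sigma\Big(\frac{h+e}M\Big).
\]
For every fixed $e'\in\Z^{k-1}$, the step functions $x\mapsto\phi_M(\lfloor Mx\rfloor+e')$ are uniformly bounded, are supported in a fixed compact set and converge almost everywhere to $ww_\sigma$. If $\nu\equiv0$, then $M^{1-k}\sum_h\phi_M(h)\to\kappa_\sigma$, and also $\lambda_k\equiv\lambda'_{\sigma(k)}$. If $\nu_i\not\equiv0$ for some $i$, multiply the sum over $h$ by $1-e^{-\im\nu_i}$ and shift the index $h_i$. This replaces $\phi_M$ by its increments in direction $i$, whose moduli sum to $o(M^{k-1})$. Finally, summation over each $g_i$ produces a factor $2\pi\langle\F_2(\lambda'_{\sigma(i)}),u_i\otimes v_{\sigma(i)}\rangle$. The covariances of $U_T$ therefore converge to \eqref{eq:cov}. Since $\overline{U_T(\lambda')}=U_T(-\lambda')$, the pseudocovariances converge as well.

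\emph{Step 2: normality.} Write $(U_T(\lambda^j))_{j\le d}=\sum_\tau\zeta_\tau$, where $\zeta_\tau$ collects the terms with $t_k=\tau$. The variable $\zeta_\tau$ is centered and depends only on the innovations with indices in $(\tau-M-m,\tau+M]$. For any set $B$ of indices, Proposition~\ref{prop:wick} with $p=4k$ gives
\[
\Big\|\sum_{\tau\in B}\zeta_\tau\Big\|_4\le C(|B|/T)^{1/2}.
\]
Split the indices into alternating large blocks of length $L=\lceil\sqrt{MT}\rceil$ and small blocks of length $2M+m$. The small blocks and the final remainder contain $o(T)$ indices, and so are negligible. The sums over large blocks are independent, and their fourth moments add up to $O(L/T)=o(1)$. Lyapunov's theorem and Step 1 prove the assertion for simple shifts.

\emph{Step 3: approximation.} Let $X$ be general. The coefficient of order $2k$ of $X-X^{(m)}$ at lag $j$ is at most $2\min\{\delta_{2k}(j),\psi_{2k}(m)\}$. Hence $\Theta_{2k}(X-X^{(m)})\to0$ by dominated convergence. A shift $Y$ of range $m$ satisfies $\Theta_{2k}(Y)\le2m\|Y_0\|_{2k}$, and $X_0^{(m)}$ can be approximated in $L^{2k}$ by centered functions of its window with finitely many values. For each $\eta\in(0,1)$ there is thus a simple shift $\tilde X$ with $\Theta_{2k}(X-\tilde X)\le\eta$.

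By multilinearity, the difference of the forms $U_T(\lambda)$ built from $X$ and from $\tilde X$ is a sum of $k$ Wick forms, each with one factor $X-\tilde X$. By Proposition~\ref{prop:wick}, its $L^2$ norm is at most $C\eta(1+\Theta)^{k-1}$, uniformly in $T$. Let $\gamma_T$ be the law of $(U_T(\lambda^j))_{j\le d}$, and let $\gamma^\eta$ be the Gaussian limit obtained for $\tilde X$. In the bounded Lipschitz metric $\mathrm d$, we have $\limsup_T\mathrm d(\gamma_T,\gamma^\eta)=O(\eta)$. This metric is complete, so $\gamma_T$ converges to a law $\gamma$, and $\gamma^\eta\to\gamma$ as $\eta\to0$. Hence $\gamma$ is centered Gaussian, and the covariances of linear functionals under $\gamma^\eta$ converge to those under $\gamma$.

It remains to identify them. For any two shifts, orthogonality of the projections $P_j$ gives $\sum_h|\E[Y_h\otimes Y'_0]|\le\Theta_2(Y)\Theta_2(Y')$. The spectral density operator of $\tilde X$ therefore converges to $\F_2$ uniformly, and \eqref{eq:cov} follows.
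\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
Constants may now also depend on $\beta$, $D$ and $q$, and in part (ii) on $\lambda$. By \eqref{eq:tail}, $\sum_{|h|\ge n}|c_k(h)|\le Cn^{k/2-\beta}$ on $\mathcal P(\beta,D)$. Also $|w(h/M)-1|\le C\min(1,|h|/M)^q$. Splitting \eqref{eq:bias} into dyadic shells and using $q>\beta-k/2$, we get
\[
\sup_\lambda|\F_{k,M}(\lambda)-\F_k(\lambda)|\le CM^{k/2-\beta}+C\sum_{i\ge0\colon2^i\le M}(2^i/M)^q\,2^{i(k/2-\beta)}\le CM^{k/2-\beta}.
\]
Parts (i) and (iii) now follow from Theorems~\ref{thm:cons}(i) and~\ref{thm:clt}.

For (ii), we may restrict to a line in $H$ and so assume $H=\R$. Let the innovations be standard Gaussian, and put $r=k-1$ and $M=\lceil T^{1/(2\beta-1)}\rceil$. For $j\in[M]^r$, define the symmetric kernel
\[
\varphi(j)=\sum_\sigma\cos\Big(\sum_{l=1}^rj_l\lambda_{\sigma(l)}\Big),
\]
where $\sigma$ runs through the permutations of $[k]$. We compare the processes $X^0_t=d\,\epsilon_t$ and $X_t^1=d(\epsilon_t+\tau Y_t)$, where $d>0$ is a constant and
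\[
Y_t=\sum_{j\in[M]^r}\varphi(j)\,\wk{\epsilon_{t-j_1}\cdots\epsilon_{t-j_r}},\qquad\tau=M^{-\beta-(k-2)/2}.
\]

\emph{Membership.} Proposition~\ref{prop:wick} gives $\|Y_0\|_{2k}\le CM^{r/2}$. By Lemma~\ref{lem:wick}(c), resampling one innovation changes $Y_0$ by a bounded number of terms. Each is a power of the difference of the two innovations, times a Wick form with at most $M^{r-1}$ bounded weights. Hence the coefficients $\delta_{2k}(j)$ of $Y$ are at most $CM^{(r-1)/2}$ for $1\le j\le M$, and they vanish otherwise. Since $\tau M^{(r-1)/2}=M^{-\beta}$, both processes belong to $\mathcal P(\beta,D)$ if $d$ is small enough, independently of $T$.

\emph{Divergence.} Adjoin $(\epsilon_t)_{t\le0}$ to the observations. This can only increase the Kullback--Leibler divergence. In the model $X^1$, the innovations $\epsilon_1,\epsilon_2,\dots$ are then recovered recursively, and the conditional law of $X_t^1$ given the past is $\mathcal N(d\tau Y_t,d^2)$. In the model $X^0$ it is $\mathcal N(0,d^2)$. By the chain rule, the divergence of the first law from the second is at most
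\[
T\tau^2\,\E Y_0^2/2\le CTM^{1-2\beta}\le C .
\]

\emph{Separation.} Expand the polyspectrum of $X^1$ by multilinearity. The term without $Y$ is the polyspectrum of $X^0$. By Lemma~\ref{lem:wick}(d) and the covariance formula for Gaussian Wick products, $\cum(Y_0,\epsilon_{-j_1},\dots,\epsilon_{-j_r})$ equals $r!\,\varphi(j)$ for $j\in[M]^r$ and vanishes otherwise. Sum over the $k$ possible positions of $Y$ and use the symmetry of $\varphi$. The terms with exactly one $Y$ then add up to
\[
\frac{d^k\tau}{(2\pi)^r}\sum_{j\in[M]^r}\varphi(j)\sum_\sigma\exp\Big(\im\sum_{l=1}^rj_l\lambda_{\sigma(l)}\Big),
\]
whose real part is $d^k\tau(2\pi)^{-r}\sum_j\varphi(j)^2$. We can write $\varphi(j)=\sum_\nu n_\nu e^{\im j\cdot\nu}$, with finitely many frequencies $\nu$ that are distinct modulo $2\pi$ and with $n_\nu>0$. Hence $M^{-r}\sum_j\varphi(j)^2\to\sum_\nu n_\nu^2>0$, and the real part is of exact order $\tau M^r=M^{k/2-\beta}$. By \eqref{eq:twoscale}, a term with $s\ge2$ factors $Y$ is at most
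\[
CM^r(\tau M^{r/2})^s\le C(\tau M^r)^s=o(M^{k/2-\beta}).
\]
For large $T$, the two values of $\F_k(\lambda)$ are therefore at distance at least $cM^{k/2-\beta}$, for some $c>0$.

If two parameters are at distance at least $2\Delta$ and their laws have divergence at most $K$, then every estimator has mean squared error at least $\Delta^2e^{-K}/4$ under one of them \cite[Theorem 2.2]{Tsy}. Since $M^{k-2\beta}$ is of order $T^{-(2\beta-k)/(2\beta-1)}$, this proves (ii).
\end{proof}

\end{document}
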